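\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\map}{{\rm map}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\cop}{{(\omega)}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}

\begin{document}

\title{Cohomological localizations exist in ZFC\\ for infinite copowers}
\author{Claude}
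\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known general constructions of cohomological localizations depend on large cardinals. We show that this dependence disappears when a spectrum $E$ is replaced by the wedge $E^\cop$ of countably many copies of itself. The following statements are proved in ZFC: (a)~For every spectrum~$E$, localization with respect to $E^\cop$-cohomology exists for spaces and for spectra; (b)~It is the homological localization defined by the Brown--Comenetz dual of~$E^\cop$, so Hovey's conjecture on cohomological Bousfield classes holds for all infinite copowers; (c)~A colocalizing subcategory of spectra generated by any class closed under countable copowers is reflective, and consists of the local objects of a homology theory; (d)~Localization at a space $Z$ exists if $Z$ is countable or a loop space and its space of convergent sequences is $Z$-local. For arbitrary cohomology theories and arbitrary spaces~$Z$, we obtain localizations from a hypothesis whose consistency strength is below that of one strong cardinal.
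\end{abstract}

\section*{Introduction}

Bousfield proved in \cite{B75,B79} that spaces and spectra can be localized with respect to any homology theory. His argument uses the fact that homology commutes with filtered colimits, and it does not apply to cohomology. The existence of cohomological localizations was deduced from Vop\v{e}nka's principle in~\cite{CSS}, and from a proper class of supercompact cardinals in~\cite{BCMR}. Casacuberta and Guti\'errez \cite{CG} then showed that localizations at arbitrary classes of maps exist precisely when the weak Vop\v{e}nka principle holds, and that a proper class of $\Pi_3$-strong cardinals is enough for cohomology theories. A related question, raised in~\cite{CGR}, is whether ZFC proves the reflectivity of subcategories generated by one spectrum under products, fibres, and extensions.

Within ZFC, the classical strategy is to look for a homology theory with the same acyclics as the given cohomology theory. Bousfield did this for many familiar theories in~\cite{Bco}. Hovey \cite{Hovey} did it for spectra of finite type, and conjectured that it can always be done. The analogous statement fails in some other tensor triangulated categories; see \cite{BCHSZ,Stevenson}.

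In this article we carry out that strategy with no finiteness, connectivity, or multiplicative hypothesis, after a change of coefficients. For a spectrum~$E$, the copower $E^\cop=\bigvee_{i<\omega}E$ represents $E$-cohomology with coefficients in a free abelian group of countably infinite rank. Our main result, Theorem~\ref{main}, says that
\[
(E^\cop)^*(X)=0 \quad\Longleftrightarrow\quad I(E^\cop)\wedge X=0
\]
for all spectra $E$ and~$X$, where $I$ denotes Brown--Comenetz duality. Thus the existence problem and Hovey's conjecture both have affirmative answers in ZFC for every infinite wedge of copies of a spectrum.

The same method applies to proper classes. We prove in Theorem~\ref{coloc} that a colocalizing subcategory of spectra is reflective as soon as it contains the countable copowers of a class of generators. For these subcategories, this removes the large-cardinal hypotheses from the reflectivity theorems of \cite{CG,CGR}, and it identifies the reflector as a homological localization.

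We also treat the unstable form of the problem, namely localization at a space~\cite{Prz}. The copower is then replaced by the space $Z^+$ of eventually constant sequences in~$Z$. Theorem~\ref{unstable} provides localization at $Z$ whenever $Z^+$ is $Z$-local and $Z$ is countable or a loop space. Its proof uses an existence criterion that does not require the equivalences to be generated by a set.

We do not decide the existence problem in ZFC for an arbitrary spectrum~$E$. In that generality, we show in Theorem~\ref{strong} that it suffices to have a proper class of cardinals $\kappa$ that are $(\kappa+2)$-strong. This lowers the hypothesis of \cite[Theorem~4.2]{CG} and extends its conclusion to localization at any space.

The key step, in Section~\ref{compactness}, is a homotopical version of the algebraic compactness of reduced powers $N^\omega/N^\cop$ of modules over countable rings; see \cite{JL,Mycielski}. The use of countable direct sums to detect Mittag-Leffler conditions is well established in algebra \cite{BH,Emmanouil,Saroch}. Our results are also analogous to the theorem of Clausen and Scholze that the condensed form of Whitehead's problem is decided by ZFC; see \cite{BLS} and Example~\ref{condensed}.

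\section{Preliminaries}

We work in ZFC. Large cardinals appear only in Section~\ref{arbitrary}.

\subsection{Localization at an object}

Let $\calC$ be the $\infty$-category of spaces or of spectra, and let $Z\in\calC$. A morphism $A\to B$ is a \emph{$Z$-equivalence} if $\map(B,Z)\to\map(A,Z)$ is an equivalence. An object $Y$ is \emph{$Z$-local} if every $Z$-equivalence is a $Y$-equivalence. The $Z$-local objects are closed under limits. A \emph{localization of $C$ at~$Z$} is a $Z$-equivalence from $C$ to a $Z$-local object.

For a spectrum~$E$, localization with respect to $E^*$ is localization at $\prod_{m\in\ZZ}\Sigma^mE$ in the case of spectra, and at $\prod_{m\in\ZZ}\Omega^\infty\Sigma^mE$ in the case of spaces. We write $Y_*$ for the homology theory represented by a spectrum~$Y$. By \cite{B75,B79}, localization with respect to $Y_*$-equivalences exists in both categories.

\begin{lemma}
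\label{terminal}
Suppose that $C\to U$ is a $Z$-equivalence, and that for every $Z$-equivalence $C\to B$ there is a map $B\to U$ under~$C$. Then $C$ has a localization at~$Z$.
\end{lemma}

\begin{proof}
Let $\calE\subseteq\calC_{C/}$ be the full subcategory of $Z$-equivalences. The functor $\map(-,Z)$ sends colimits under $C$ to limits over $\map(C,Z)$, so $\calE$ is closed under colimits. A locally small cocomplete $\infty$-category with a weakly terminal object has a terminal object, by the dual of \cite[Proposition~2.3.2]{NRS}. Let $T$ be terminal in~$\calE$.

Given a $Z$-equivalence $A\to A'$ and a map $u\colon A\to T$, the pushout $T'=T\amalg_AA'$ belongs to~$\calE$. The space of extensions of $u$ to $A'$ is the fibre of $\map_{C/}(T',T)\to\map_{C/}(T,T)$ over the identity. Both of these spaces are contractible, and therefore $T$ is $Z$-local.
\end{proof}

\subsection{Spaces of extensions}

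For arguments involving cells we use simplicial sets and Bousfield--Friedlander spectra~\cite{BF}, with simplicial enrichment $\Map(-,-)$. A \emph{complex} is either a simplicial set, whose cells are its nondegenerate simplices, or a spectrum built from $0$ by attaching cells along the maps of free spectra $F_m\partial\Delta^k_+\to F_m\Delta^k_+$. Subcomplexes are closed under unions and intersections, and every cell lies in a finite subcomplex. Any morphism out of a complex is equivalent to the inclusion of that complex into a larger one. If $K$ is finite, then $\Map(K,-)$ preserves filtered colimits.

Fix a complex~$B$, a fibrant object~$Z$, and a map $g\colon B\to Z$. For subcomplexes $K$ and $L$ of~$B$, let
\[
P(K,L)\subseteq\Map(K,Z)
\]
be the Kan complex of maps that agree with $g$ on $K\cap L$, with basepoint~$g|_K$. Thus $P(K,L)=P(K\cup L,L)$, and for $K\subseteq K'$ the restriction $P(K',L)\to P(K,L)$ is a Kan fibration. We write $P_g$ when $g$ needs to be specified.

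We call $Z$ \emph{admissible} if it is a fibrant spectrum, a simplicial group, or a countable Kan complex. There is no restriction on cardinality in the first two cases.

\begin{lemma}
\label{countable}
Let $Z$ be admissible, let $L\subseteq B$ be a subcomplex, let $K_0\subseteq B$ be finite, and let $n\ge1$. As $K$ ranges over the finite subcomplexes containing~$K_0$, only countably many subgroups occur as images of
\[
\pi_nP(K,L)\longrightarrow\pi_nP(K_0,L).
\]
\end{lemma}

\begin{proof}
The image depends only on the isomorphism type of $(K,K\cap L,g|_K)$ under~$K_0$. If $Z$ is a countable Kan complex, there are countably many such types. If $Z$ is a simplicial group, multiplication by $g^{-1}$ reduces us to the case where $g$ is constant, and again there are countably many types.

If $Z$ is a spectrum, translation by $g$ identifies $\pi_nP(K,L)$ naturally with $[\Sigma^n(K/(K\cap L)),Z]$. The image is then determined by the homotopy class of $K_0/(K_0\cap L)\to K/(K\cap L)$, and the homotopy category of finite spectra has a skeleton with countably many morphisms.
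\end{proof}

A directed inverse system of groups $\{G_K\}$ is \emph{pro-trivial} if for each $K$ some transition map $G_{K'}\to G_K$ is trivial. Its limit is then trivial, and so are all its derived limits if the groups are abelian.

\begin{lemma}
\label{vanishing}
Let $A$ and $L$ be subcomplexes of~$B$. Suppose that for every $n\ge1$ the system $\{\pi_nP(K,A)\}$, indexed by the finite $K\subseteq L$, is pro-trivial. Then $\pi_nP(L,A)$ is trivial for all $n\ge1$.
\end{lemma}

\begin{proof}
The space $\Omega P(L,A)$ is the homotopy limit of the spaces $\Omega P(K,A)$. Consider their functorial Postnikov towers. The zeroth stages are the discrete groups $\pi_1P(K,A)$, whose limit is a point. For $m\ge1$, the $m$-th fibres are Eilenberg--Mac\,Lane spaces for the abelian groups $\pi_{m+1}P(K,A)$. The homotopy groups of their homotopy limit, including~$\pi_0$, are derived limits of a pro-trivial system, so they vanish. By induction, the homotopy limit of the $m$-th stages is contractible for every~$m$. Now take the homotopy limit over~$m$.
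\end{proof}

\subsection{Reduced powers}

The \emph{reduced power} of a group, simplicial set, or spectrum $Z$ is
\[
QZ=\colim_{m<\omega}\,\prod_{m\le i<\omega}Z.
\]
Its elements or simplices are sequences, identified when they agree almost everywhere. If $Z$ is fibrant, then so is~$QZ$. If $Z$ is a fibrant spectrum, then $QZ$ is a cofibre of the canonical map $Z^\cop\to Z^\omega$ from the wedge to the product.

Let $P^Q(K,L)$ be the space of extensions associated with the composite of $g$ and the diagonal $Z\to QZ$. For \emph{finite} $K$ we have natural isomorphisms
\begin{equation}
\label{los}
P^Q(K,L)\cong QP(K,L),\qquad \pi_nP^Q(K,L)\cong Q\pi_nP(K,L).
\end{equation}

\begin{lemma}
\label{diagonal}
Let $H_0\supseteq H_1\supseteq\cdots$ be subgroups of a group~$G$. Every decreasing sequence of cosets $x_i\,QH_i$ in $QG$ has nonempty intersection.
\end{lemma}

\begin{proof}
Represent $x_i$ by a sequence $x_i(m)$. Choose $m_0<m_1<\cdots$ such that $x_i(m)\in x_k(m)H_k$ whenever $k\le i$ and $m\ge m_i$. Put $x(m)=x_i(m)$ for $m_i\le m<m_{i+1}$. Then $x(m)\in x_k(m)H_k$ for all $m\ge m_k$.
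\end{proof}

\section{From finite subcomplexes to arbitrary complexes}
\label{compactness}

Lemma~\ref{diagonal} deals with countably many conditions only. Nevertheless, it allows us to extend maps over complexes of any cardinality, since by Lemma~\ref{countable} only countably many distinct conditions are imposed on each cell.

\begin{proposition}
\label{extension}
Let $Z$ be admissible, let $g\colon B\to Z$ be a map from a complex, and let $A$ and $K_0$ be subcomplexes with $K_0$ finite. Let $n\ge1$. If $x\in\pi_nP^Q(K_0,A)$ lifts to $\pi_nP^Q(K,A)$ for every finite $K\supseteq K_0$, then $x$ lifts to $\pi_nP^Q(B,A)$.
\end{proposition}

\begin{proof}
For a subcomplex $L\supseteq A$, a \emph{section over~$L$} will mean a pointed map $\Delta^n/\partial\Delta^n\to P^Q(L,A)$. Sections over two subcomplexes can be glued if they agree on the intersection. Call a section over $L$ \emph{extendable} if it extends to $L\cup K$ for every finite~$K$.

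Represent $x$ by a section over $A\cup K_0$. It is extendable, since restriction maps are Kan fibrations. The union of a chain of extendable sections, over subcomplexes $L_i$ with union~$L$, is again extendable. Indeed, if $K$ is finite then $K\cap L\subseteq L_i$ for some~$i$, and an extension to $L_i\cup K$ can be glued to the section over~$L$. By Zorn's lemma, our representative of $x$ extends to a maximal extendable section~$s$, defined over some~$L$. We show that $L=B$.

Suppose not. Choose a cell outside $L$ whose attaching map lands in~$L$, and a finite subcomplex $K_1$ such that $L\cup K_1$ consists of $L$ and that cell. Let $T$ be the set of homotopy classes, relative to~$L$, of extensions of $s$ to $L\cup K_1$. For finite $K\supseteq K_1$, let $T_K\subseteq T$ consist of the classes that extend to $L\cup K$. Each $T_K$ is nonempty, and $T_{K'}\subseteq T_K$ if $K\subseteq K'$.

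For a pointed fibration with fibre~$F$, the fibrewise homotopy classes of pointed lifts of a given $n$-sphere form a torsor under $\pi_nF$ if there are any, naturally in the fibration. We apply this to $P^Q(L\cup K,A)\to P^Q(L,A)$, whose fibre is $P^Q(K,L)$. Put $G=\pi_nP(K_1,L)$, and let $H_K\subseteq G$ be the image of $\pi_nP(K,L)$. By~\eqref{los}, the set $T$ is a torsor under $QG$ and $T_K$ is an orbit of~$QH_K$.

If $H_K=H_{K'}$, then $T_K=T_{K'}$, because both orbits contain $T_{K\cup K'}$. Hence, by Lemma~\ref{countable}, there are only countably many distinct sets~$T_K$. Taking finite unions of subcomplexes, we find an increasing sequence $K_1\subseteq K_2\subseteq\cdots$ such that every $T_K$ contains some~$T_{K_i}$. By Lemma~\ref{diagonal}, some class belongs to all the~$T_{K_i}$, and hence to all the~$T_K$. By homotopy lifting, any representative of this class is an extendable section over $L\cup K_1$. This contradicts the maximality of~$s$.
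\end{proof}

\begin{corollary}
\label{alternative}
Let $Z$, $g$, $A$, $K_0$, and $n$ be as in Proposition~\ref{extension}. If the map $\pi_nP^Q(B,A)\to\pi_nP^Q(K_0,A)$ is trivial, then $\pi_nP(K,A)\to\pi_nP(K_0,A)$ is trivial for some finite $K\supseteq K_0$.
\end{corollary}

\begin{proof}
Let $H_K$ be the image of the latter map, and suppose that no $H_K$ is trivial. By Lemma~\ref{countable}, there is an increasing sequence of finite subcomplexes $K_i$ such that each $H_K$ contains some~$H_{K_i}$. Choose a nontrivial element $x_i\in H_{K_i}$ for each~$i$. The sequence $(x_i)$ defines a nontrivial element of $\pi_nP^Q(K_0,A)$ which lies in $QH_K$ for every~$K$. By \eqref{los} and Proposition~\ref{extension}, it lifts to $\pi_nP^Q(B,A)$, contrary to the assumption.
\end{proof}

\begin{corollary}
\label{stablealternative}
Let $E$ and $X$ be spectra, let $u\colon K\to X$ be a map from a finite spectrum, and let $m\in\ZZ$. If every map $X\to\Sigma^mQE$ vanishes on~$K$, then $u$ factors as $K\to K'\to X$, where $K'$ is finite and $E^m(K')\to E^m(K)$ is zero.
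\end{corollary}

\begin{proof}
Represent $u$ by the inclusion of a finite subcomplex, and apply Corollary~\ref{alternative} with $A=0$, $g=0$, $n=1$, and $Z$ a fibrant model of~$\Sigma^{m+1}E$.
\end{proof}

\section{Cohomological localizations}

\subsection{Acyclic spectra}

The Brown--Comenetz dual \cite{BC} of a spectrum $Y$ is the spectrum $IY$ representing the functor $\Hom(\pi_0(-\wedge Y),\QQ/\ZZ)$. For finite~$K$, Spanier--Whitehead duality gives a natural isomorphism
\begin{equation}
\label{dual}
\pi_m(IY\wedge K)\cong\Hom(Y^m(K),\QQ/\ZZ).
\end{equation}

We say that $X$ is \emph{$E$-pro-acyclic} if, for every $m\in\ZZ$, every map $K\to X$ from a finite spectrum factors as $K\to K'\to X$ with $K'$ finite and $E^m(K')\to E^m(K)$ zero. If $X$ is a complex, then by compactness this means that each system $\{E^m(K)\}$, indexed by the finite subcomplexes of~$X$, is pro-trivial.

\begin{theorem}
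\label{main}
For arbitrary spectra $E$ and~$X$, the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $(E^\cop)^*(X)=0$.
\item[{\rm (b)}] $(QE)^*(X)=0$.
\item[{\rm (c)}] $X$ is $E$-pro-acyclic.
\item[{\rm (d)}] $I(E^\cop)\wedge X=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $X$ is a complex. If (a) holds, then $X$ is acyclic for the retract $E$ of~$E^\cop$, and hence for the product~$E^\omega$. The cofibre sequence $E^\cop\to E^\omega\to QE$ yields~(b). Corollary~\ref{stablealternative} shows that (b) implies~(c).

For finite $K$ we have $(E^\cop)^m(K)=\bigoplus_\omega E^m(K)$. Therefore, if (c) holds, all the systems $\{(E^\cop)^m(K)\}$ are pro-trivial. Applying Lemma~\ref{vanishing} with $A=0$, $g=0$, and $Z=\Sigma^{m+1}E^\cop$ for each~$m$, we obtain~(a).

Finally, \eqref{dual} gives
\[
\pi_m\big(I(E^\cop)\wedge X\big)\cong\colim_{K}\;\Hom(E^m(K),\QQ/\ZZ)^\omega,
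\]
where $K$ ranges over the finite subcomplexes of~$X$. Thus (c) implies~(d). If (c) fails, there are $m$ and $K_0$ such that $E^m(K)\to E^m(K_0)$ has nonzero image for every finite $K\supseteq K_0$. By Lemma~\ref{countable}, these images can be listed as $H_0,H_1,\dots$, possibly with repetitions. Choose a character $\chi_i\colon E^m(K_0)\to\QQ/\ZZ$ that is nonzero on~$H_i$. The sequence $(\chi_i)$ is not killed by any transition map, so it is nonzero in the colimit and (d) fails.
\end{proof}

\begin{corollary}
\label{existence}
For every spectrum~$E$, localization with respect to $(E^\cop)^*$ exists for spaces and for spectra, and it coincides with localization with respect to the homology theory $I(E^\cop)_*$. In particular, if $E\simeq E^\cop$, then $E^*$-localization exists and equals $(IE)_*$-localization.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the cofibre of a map of spectra, or to the cofibre of $\Sigma^\infty_+f$ for a map of spaces~$f$. It follows that the two theories have the same equivalences, so the localizations of \cite{B75,B79} serve for both.
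\end{proof}

The conclusion holds for $E^*$ itself whenever $E^\cop$ is $E^*$-local, since $E$ and $E^\cop$ then have the same acyclics. For countable data, no hypothesis of this kind is needed.

\begin{corollary}
If $E$ and $X$ have countable homotopy groups, then $E^*(X)=0$ if and only if $I(E^\cop)\wedge X=0$.
\end{corollary}

\begin{proof}
One implication is contained in Theorem~\ref{main}. For the other, write $X$ as the telescope of a sequence of finite spectra~$K_i$. If $E^*(X)=0$, then the Milnor sequence shows that $\lim$ and $\lim^1$ vanish on each tower $\{E^m(K_i)\}$. A tower of countable abelian groups with vanishing $\lim^1$ satisfies the Mittag-Leffler condition~\cite{Gray}, and a Mittag-Leffler tower with zero limit is pro-trivial. Hence $X$ is $E$-pro-acyclic.
\end{proof}

\subsection{Colocalizing subcategories}

A subcategory of spectra is \emph{colocalizing} if it is full, triangulated, and closed under products. It is then closed under retracts and homotopy limits. A map of spectra is \emph{phantom} if its composite with every map from a finite spectrum is zero. We use the fact that the composite of two phantom maps is zero~\cite[\S\,4]{CS}.

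\begin{theorem}
\label{coloc}
Let $\calL$ be the colocalizing subcategory generated by a possibly proper class of spectra~$\calD$. Suppose that $E^\cop\in\calL$ for every $E\in\calD$. Then there is a spectrum $Y$ such that $\calL$ is the class of $Y_*$-local spectra. In particular, $\calL$ is reflective.
\end{theorem}

\begin{proof}
The class of $E$-pro-acyclic spectra depends only on the \emph{annihilator} of~$E$, that is, on the set of maps sent to zero by $E^0$ in a countable skeleton of finite spectra. Put $\lambda=2^{\aleph_0}$, and choose a set $\calD_0\subseteq\calD$ of cardinality at most $\lambda$ in which all annihilators of members of $\calD$ occur. Let
\[
Y=\bigvee_{E\in\calD_0}I(E^\cop),\qquad J=\prod_{E\in\calD_0}\,\prod_{m\in\ZZ}\Sigma^mQE.
\]
By Theorem~\ref{main}, a spectrum is $Y_*$-acyclic if and only if it is $E$-pro-acyclic for all $E\in\calD$, and in that case it is $E^*$-acyclic for all $E\in\calD$. Hence every object of $\calL$ is $Y_*$-local. Moreover, $J\in\calL$ by our assumption on copowers.

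Conversely, let $C$ be $Y_*$-local. Define a transfinite tower with $F_0=C$ by letting $F_{\alpha+1}$ be the fibre of the evaluation map $F_\alpha\to\prod_{[F_\alpha,J]}J$ and taking homotopy limits at limit ordinals. By induction, the cofibre of $F_\alpha\to C$ belongs to~$\calL$, so $F_\alpha$ is $Y_*$-local.

Call a spectrum \emph{small} if it is equivalent to a complex with at most $\lambda$ cells, and call a map from a small spectrum to $C$ \emph{deep} if it lifts to every~$F_\alpha$. Up to isomorphism, there is only a set of maps from small spectra to~$C$. Hence there is an ordinal $\theta$ such that each of them that lifts to $F_\theta$ is deep.

We claim that every deep map $B\to C$ factors as $B\to B'\to C$, where $B'\to C$ is deep and the following holds:
\begin{itemize}
\item[$(*)$] For every map $K\to B$ with $K$ finite, every $E\in\calD_0$, and every $m\in\ZZ$, the composite $K\to B'$ factors through a map of finite spectra $K\to K'$ that is zero on~$E^m$.
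\end{itemize}
To see this, lift $B\to C$ to $F_{\theta+1}$. Every map $F_\theta\to\Sigma^mQE$ vanishes on $F_{\theta+1}$. Thus, for each choice of $K\to B$, $E$, and~$m$, Corollary~\ref{stablealternative} factors $K\to F_\theta$ through a map $K\to K'$ of the required kind. There are at most $\lambda$ such choices up to isomorphism. Let $B'$ be the homotopy pushout of $B\leftarrow\bigvee K\to\bigvee K'$, with one summand for each choice. Then $B'$ is small and $B\to F_\theta$ extends to~$B'$. The resulting map $B'\to C$ is deep by the choice of~$\theta$, which proves the claim.

Now let $B_0\to F_\theta$ be a map from a finite spectrum. The composite $B_0\to C$ is deep, so the claim yields a sequence $B_0\to B_1\to\cdots$ of maps satisfying~$(*)$, with compatible homotopy classes of maps to~$C$. These extend to the telescope~$X$. By~$(*)$, the spectrum $X$ is $E$-pro-acyclic for every $E\in\calD_0$, and hence $Y_*$-acyclic. Since $C$ is $Y_*$-local, $X\to C$ is zero, and therefore so is $B_0\to C$. This shows that $F_\theta\to C$ is phantom.

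The same argument with $F_\theta$ in place of $C$ gives a phantom map $G\to F_\theta$ with cofibre in~$\calL$. The composite $G\to C$ is zero, so $C$ is a retract of its cofibre. That cofibre is an extension of two objects of~$\calL$. Consequently $C\in\calL$.
\end{proof}

The proof shows that $\calL$ is determined by a set of annihilators. Hence there are at most $2^{2^{\aleph_0}}$ subcategories of this kind, in accordance with Ohkawa's theorem~\cite{Ohkawa}.

\section{Localization at a space}

In the unstable setting, Corollary~\ref{alternative} gives no information on~$\pi_0$. The next criterion shows that such information is not needed in order to localize at a single object.

\subsection{An existence criterion}

A map of spaces is a \emph{monomorphism} if it is an equivalence onto a union of components.

\begin{proposition}
\label{criterion}
Let $C$ and $Z$ be objects of~$\calC$, and let $\lambda$ be a cardinal. Suppose that every $Z$-equivalence $C\to B$ is the colimit in $\calC_{C/}$ of a diagram of complexes $W_i$ with at most $\lambda$ cells, such that each $\map(B,Z)\to\map(W_i,Z)$ is a monomorphism. Then $C$ has a localization at~$Z$.
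\end{proposition}

\begin{proof}
Consider pairs $w=(W,M)$, where $W\in\calC_{C/}$ has at most $\lambda$ cells and $M$ is a union of components of $\map(W,Z)$, subject to the following condition: there are a $Z$-equivalence $C\to B_w$ and a map $W\to B_w$ under $C$ inducing an equivalence $\map(B_w,Z)\simeq M$. In particular, $M\to\map(C,Z)$ is an equivalence.

These pairs form an essentially small $\infty$-category, in which the morphisms $(W,M)\to(W',M')$ are the maps $W\to W'$ under $C$ that carry $M'$ into~$M$. Let $\calJ$ be a small model of it, and choose $W\to B_w$ for each $w\in\calJ$. Form the following colimits in~$\calC_{C/}$:
\[
W_\infty=\colim_{(W,M)\in\calJ}W,\qquad
U=W_\infty\amalg_{\coprod_wW}\coprod_wB_w.
\]
Then $\map(U,Z)$ is the union of those components of $\map(W_\infty,Z)$ that restrict into $M$ for every $(W,M)\in\calJ$. This union is the limit of the spaces $M$ over $\map(C,Z)$. Each $M$ is terminal among spaces over $\map(C,Z)$, and hence so is the limit. Thus $C\to U$ is a $Z$-equivalence.

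Let $C\to B$ be any $Z$-equivalence, written as a colimit as in the statement. Equipping each $W_i$ with the image of $\map(B,Z)$ lifts the diagram to~$\calJ$. This yields a map $B\to W_\infty\to U$ under~$C$, and Lemma~\ref{terminal} applies.
\end{proof}

\subsection{Spaces of convergent sequences}

For a fibrant object~$Z$, let $Z^+\subseteq Z^\omega$ consist of the eventually constant sequences of simplices. In other words,
\begin{equation}
\label{pullback}
Z^+=Z^\omega\times_{QZ}Z.
\end{equation}
Since $Z^+$ is a sequential colimit of finite powers of~$Z$, it is fibrant and its homotopy type depends only on that of~$Z$. If $Z$ is a spectrum, then $Z^+\simeq Z^\cop$.

\begin{theorem}
\label{unstable}
Let $Z$ be a countable space, a loop space, or a spectrum. If $Z^+$ is $Z$-local, then every object has a localization at~$Z$.
\end{theorem}

\begin{proof}
Choose an admissible model of~$Z$. Fix a complex~$C$, and let $C\subseteq B$ be a $Z$-equivalence. We first show that, for every $g\colon B\to Z$ and $n\ge1$, the system $\{\pi_nP_g(K,C)\}$ indexed by the finite $K\subseteq B$ is pro-trivial.

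Compose $g$ with the diagonal maps into $Z^+$ and~$Z^\omega$. Since $Z$, $Z^+$, and $Z^\omega$ are $Z$-local, the three corresponding spaces $P(B,C)$ are contractible. The map $Z^\omega\to QZ$ is a fibration, being a filtered colimit of projections between fibrant objects. It induces a fibration over $P^Q(B,C)$ with contractible total space. By~\eqref{pullback}, its fibre over the basepoint is also the fibre of the fibration induced by $Z^+\to Z$, so that fibre is contractible. Hence $\pi_nP^Q(B,C)$ is trivial for $n\ge1$, and pro-triviality follows from Corollary~\ref{alternative}.

Let $\lambda$ be an infinite cardinal bounding both the number of cells of $C$ and the number of components of $\Map(C,Z)$. It does not depend on~$B$. Choose a map $g$ in each component of $\Map(B,Z)$; there are at most $\lambda$ of these. Call a subcomplex $L\supseteq C$ \emph{good} if it has at most $\lambda$ cells and, for each chosen $g$ and each $n\ge1$, the system $\{\pi_nP_g(K,C)\}$ indexed by the finite $K\subseteq L$ is pro-trivial.

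Every subcomplex with at most $\lambda$ cells lies in a good one. To construct it, first add~$C$. Then, for every finite subcomplex~$K$, every chosen~$g$, and every~$n$, add a finite subcomplex of $B$ that witnesses pro-triviality at~$K$, and repeat this $\omega$ times. Therefore $B$ is the directed union of its good subcomplexes.

If $L$ is good, then Lemma~\ref{vanishing} implies that the second map in
\[
\Map(B,Z)\longrightarrow\Map(L,Z)\longrightarrow\Map(C,Z)
\]
is injective on $\pi_n$ at each chosen~$g$, for all $n\ge1$. The composite is an equivalence. Hence the first map is injective on $\pi_0$ and bijective on all higher homotopy groups, so it is a monomorphism. Proposition~\ref{criterion} completes the proof.
\end{proof}

For a Kan complex~$Z$, let $Z^c=\colim_nZ^{2^n}$ be the simplicial set of locally constant functions from the Cantor set to~$Z$. It contains $Z$ as a retract.

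\begin{corollary}
If $Z$ is any countable space or any loop space, then localization at $Z^c$ exists.
\end{corollary}

\begin{proof}
If $Z$ is a countable Kan complex or a simplicial group, then so is~$Z^c$. The product of the Cantor set with the compact space $\omega+1$ is homeomorphic to the Cantor set, so $(Z^c)^+\cong Z^c$.
\end{proof}

\section{Arbitrary targets}
\label{arbitrary}

A cardinal $\kappa$ is \emph{$(\kappa+2)$-strong} if it is the critical point of an elementary embedding $j\colon V\to M$ into a transitive class containing~$V_{\kappa+2}$. Every strong cardinal is a limit of cardinals with this property. Thus a proper class of them has lower consistency strength than a single strong cardinal.

The next proof combines a variant of the long tower of Dror and Dwyer~\cite{DD} with the use of elementary embeddings as homomorphisms in \cite{BW,Wilson}.

\begin{theorem}
\label{strong}
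Let $\kappa$ be $(\kappa+2)$-strong, and let $C,Z\in V_\kappa$ be both spaces or both spectra. Then $C$ has a localization at~$Z$. Hence a proper class of such cardinals implies that all cohomological localizations exist.
\end{theorem}

\begin{proof}
Here we use simplicial sets, or symmetric spectra with the injective stable model structure~\cite{HSS}, so that all objects are cofibrant. Assume that $Z$ is fibrant. Let $TX=Z^{\Map(X,Z)}$, with its natural map $X\to TX$. For an object $D$ under~$C$, put
\[
D'=D\times_{TD}(TD)^{\Delta^1}\times_{TD}TC.
\]
Constant paths make $D'$ an object under~$C$, and the projection $p\colon D'\to D$ is a fibration. By adjunction, the other two projections give a section $\sigma$ of $\Map(D',Z)\to\Map(C,Z)$ and a homotopy, over $\Map(C,Z)$, from $p^*$ to the composite
\begin{equation}
\label{factor}
\Map(D,Z)\longrightarrow\Map(C,Z)\stackrel{\sigma}{\longrightarrow}\Map(D',Z).
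\end{equation}

Define a tower under $C$ by $D_0=*$ and $D_{\alpha+1}=D_\alpha'$, taking limits at limit ordinals. Each $D_\alpha$ is fibrant and $Z$-local. Since $\kappa$ is inaccessible, $D_\alpha\in V_\kappa$ for $\alpha<\kappa$, and the simplices of $D=D_\kappa$ belong to~$V_{\kappa+1}$.

Let $j\colon V\to M$ witness that $\kappa$ is $(\kappa+2)$-strong, and let $D^M_\alpha$ denote the same tower computed in~$M$. Then $D^M_\alpha=D_\alpha$ for $\alpha\le\kappa$. Every simplex of $\Map(D,Z)$ is coded by a subset of $V_{\kappa+1}$, so $M$ also computes $\Map(D,Z)$ correctly. It follows that $D^M_{\kappa+1}$ is a subobject of $D'$ under~$C$. Applying $j$ to simplices defines a morphism $D\to j(D)$ under~$C$, because $j$ fixes $C$ pointwise and preserves the structure maps. We obtain a morphism
\[
s\colon D\longrightarrow j(D)=D^M_{j(\kappa)}\longrightarrow D^M_{\kappa+1}\subseteq D'
\]
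under~$C$.

Let $U$ be the telescope of the self-map $e=p\circ s$ of~$D$. By~\eqref{factor}, the self-map $e^*$ of $\map(D,Z)$ factors through the terminal object in the $\infty$-category of spaces over $\map(C,Z)$. The limit $\map(U,Z)$ of its iterates is therefore terminal, so $C\to U$ is a $Z$-equivalence. Since $D$ is $Z$-local, every $Z$-equivalence $C\to B$ admits a map $B\to D\to U$ under~$C$. Now apply Lemma~\ref{terminal}.
\end{proof}

\section{Examples and counterexamples}

\begin{example}
The condition $E\simeq E^\cop$ in Corollary~\ref{existence} holds if $E=E_0\wedge MA$, where $E_0$ is any spectrum and $MA$ is a Moore spectrum for an abelian group with $A\cong\bigoplus_\omega A$. This includes all free abelian groups of infinite rank and all infinite-dimensional vector spaces. It also holds for the polynomial ring $R[t]=R\wedge\Sigma^\infty_+\mathbb{N}$ and for the group ring $R[G]$ of an infinite discrete group, over any ring spectrum~$R$.
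\end{example}

\begin{example}
\label{condensed}
Let $S=\lim S_i$ be an infinite profinite set. The group of locally constant functions $S\to\ZZ$ is free of infinite rank, by N\"obeling's theorem. Hence $\colim_iE^{S_i}$ is an infinite copower of~$E$, and it has the same acyclics as $E^\cop$ by Theorem~\ref{main}. The condensed function spectrum from $X$ to $E$ takes the value $F(X,\colim_iE^{S_i})$ on an extremally disconnected~$S$. It therefore vanishes if and only if $I(E^\cop)\wedge X=0$. In this condensed sense, Hovey's conjecture holds for every spectrum~$E$.
\end{example}

\begin{example}
Passing to the copower can change the class of acyclics. Let $\ZZ_p$ denote the $p$-adic integers. Then $H\QQ$ is $(H\ZZ_p)^*$-acyclic, whereas
\[
[H\QQ,\Sigma(H\ZZ_p)^\cop]\cong\Ext\big(\QQ,\textstyle\bigoplus_\omega\ZZ_p\big)\ne0,
\]
since $\bigoplus_\omega\ZZ_p$ is not $p$-complete. Nor does the equivalence of (a) and (d) in Theorem~\ref{main} hold with $E$ in place of $E^\cop$ on both sides. For $E=H\ZZ$ we have $IE\wedge H\QQ=H(\QQ/\ZZ)\wedge H\QQ=0$, while $E^1(H\QQ)\cong\Ext(\QQ,\ZZ)\ne0$.
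\end{example}

\begin{thebibliography}{99}

\bibitem{BCMR} J. Bagaria, C. Casacuberta, A. R. D. Mathias, and J. Rosick\'y, Definable orthogonality classes in accessible categories are small, {\it J. Eur. Math. Soc.} {\bf 17} (2015), 549--589.

\bibitem{BW} J. Bagaria and T. M. Wilson, The weak Vop\v{e}nka principle for definable classes of structures, {\it J. Symb. Log.} {\bf 88} (2023), 145--168.

\bibitem{BCHSZ} T. Barthel, N. Castellana, D. Heard, B. Sanders, and C. Zou, Local Bousfield classes via homological support, arXiv:2608.26876.

\bibitem{BH} S. Bazzoni and D. Herbera, One dimensional tilting modules are of finite type, {\it Algebr. Represent. Theory} {\bf 11} (2008), 43--61.

\bibitem{BLS} J. Bergfalk, C. Lambie-Hanson, and J. \v{S}aroch, Whitehead's problem and condensed mathematics, arXiv:2312.09122.

\bibitem{B75} A. K. Bousfield, The localization of spaces with respect to homology, {\it Topology} {\bf 14} (1975), 133--150.

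\bibitem{B79} A. K. Bousfield, The localization of spectra with respect to homology, {\it Topology} {\bf 18} (1979), 257--281.

\bibitem{Bco} A. K. Bousfield, Cohomological localizations of spaces and spectra, unpublished manuscript, 1979.

\bibitem{BF} A. K. Bousfield and E. M. Friedlander, Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets, in: Lecture Notes in Math., vol.\;658, Springer, Berlin, 1978, 80--130.

\bibitem{BC} E. H. Brown and M. Comenetz, Pontrjagin duality for generalized homology and cohomology theories, {\it Amer. J. Math.} {\bf 98} (1976), 1--27.

\bibitem{CG} C. Casacuberta and J. J. Guti\'errez, Homotopy reflectivity is equivalent to the weak Vop\v{e}nka principle, arXiv:2410.21244.

\bibitem{CGR} C. Casacuberta, J. J. Guti\'errez, and J. Rosick\'y, Are all localizing subcategories of stable homotopy categories coreflective?, {\it Adv. Math.} {\bf 252} (2014), 158--184.

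\bibitem{CSS} C. Casacuberta, D. Scevenels, and J. H. Smith, Implications of large-cardinal principles in homotopical localization, {\it Adv. Math.} {\bf 197} (2005), 120--139.

\bibitem{CS} J. D. Christensen and N. P. Strickland, Phantom maps and homology theories, {\it Topology} {\bf 37} (1998), 339--364.

\bibitem{DD} E. Dror and W. G. Dwyer, A long homology localization tower, {\it Comment. Math. Helv.} {\bf 52} (1977), 185--210.

\bibitem{Emmanouil} I. Emmanouil, Mittag-Leffler condition and the vanishing of $\lim^1$, {\it Topology} {\bf 35} (1996), 267--271.

\bibitem{Gray} B. I. Gray, Spaces of the same $n$-type, for all~$n$, {\it Topology} {\bf 5} (1966), 241--243.

\bibitem{Hovey} M. Hovey, Cohomological Bousfield classes, {\it J. Pure Appl. Algebra} {\bf 103} (1995), 45--59.

\bibitem{HSS} M. Hovey, B. Shipley, and J. H. Smith, Symmetric spectra, {\it J. Amer. Math. Soc.} {\bf 13} (2000), 149--208.

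\bibitem{JL} C. U. Jensen and H. Lenzing, {\it Model Theoretic Algebra}, Gordon and Breach, New York, 1989.

\bibitem{Mycielski} J. Mycielski, Some compactifications of general algebras, {\it Colloq. Math.} {\bf 13} (1964), 1--9.

\bibitem{NRS} H. K. Nguyen, G. Raptis, and C. Schrade, Adjoint functor theorems for $\infty$-categories, {\it J. Lond. Math. Soc.} {\bf 101} (2020), 659--681.

\bibitem{Ohkawa} T. Ohkawa, The injective hull of homotopy types with respect to generalized homology functors, {\it Hiroshima Math. J.} {\bf 19} (1989), 631--639.

\bibitem{Prz} A. J. Prze\'zdziecki, Homotopical localizations at a space, arXiv:math/0205192.

\bibitem{Saroch} J. \v{S}aroch, Approximations and Mittag-Leffler conditions: the tools, {\it Israel J. Math.} {\bf 226} (2018), 737--756.

\bibitem{Stevenson} G. Stevenson, Derived categories of absolutely flat rings, {\it Homology Homotopy Appl.} {\bf 16} (2014), no.\;2, 45--64.

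\bibitem{Wilson} T. M. Wilson, The large cardinal strength of weak Vop\v{e}nka's principle, {\it J. Math. Log.} {\bf 22} (2022), 2150024.

\end{thebibliography}

\end{document}
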